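\documentclass[12pt,a4paper]{article}
\usepackage[text={17cm,25cm},top=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\e}{\epsilon}
\newcommand{\se}{\sqrt{\epsilon}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\n}[1]{\lVert #1\rVert}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{D'Alembert-type solution of the Boussinesq-Klein-Gordon equation for non-decaying data, with error bounds uniform in the period}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct and justify a weakly-nonlinear d'Alembert-type solution of the Boussinesq-Klein-Gordon equation for initial data which are Fourier transforms of finite measures. This class contains smooth periodic functions of any period, localised functions with non-zero mass, almost periodic functions with arbitrary wave numbers, and their sums.

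The solution of Khusnutdinova and Tranter was derived for a fixed period $2L$. We show that it is uniformly valid if and only if $\e L^3\to0$, where $\e$ is the small parameter. Adding an explicit linear long-wave field to the oscillating mean removes this restriction: the same two Ostrovsky equations then give an error $O(\e^{1/3})$ on the whole class. Uni-directional equations with the exact dispersion and explicit phase shifts give an error $O(\e)$, and the construction is justified to every order.

The upper bounds hold in the supremum norm for times of order $1/\e$, with constants independent of the period and with no zero-mass or small-divisor condition. They rest on a new well-posedness estimate in the algebra of measures, which is uniform in $\e$.
\end{abstract}

\section{Introduction}

The Ostrovsky equation
\begin{equation}\label{O}
(f_t+\nu ff_x+\mu f_{xxx})_x=\lambda f
\end{equation}
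describes long waves in media which are dispersive at both small and large scales, such as a rotating ocean \cite{O,GOSS}. Its simplest two-directional parent is the Boussinesq-Klein-Gordon (BKG) equation
\begin{equation}\label{BKG0}
u_{tt}-c^2u_{xx}=\e\Big[\frac{\alpha}{2}(u^2)_{xx}+\beta u_{ttxx}-\gamma u\Big],\qquad c,\beta,\gamma>0,\quad\alpha\ne0,
\end{equation}
which models strain waves in a layer bonded to a heavy substrate \cite{KSZ}. Regular solutions of (\ref{O}) have zero mass, whereas solutions of (\ref{BKG0}) need not. This mismatch is known as the zero-mass contradiction. On the line it was explained by Grimshaw \cite{G} through the emission of fast long waves; see \cite{MST} for the related Kadomtsev-Petviashvili constraint.

Long-wave approximations of Korteweg-de Vries (KdV) type were justified in \cite{SW,BCL}, with higher-order corrections in \cite{WW}. Melinand \cite{M} justified the Ostrovsky equation for decaying water waves whose data have decaying antiderivatives. For $2L$-periodic solutions of (\ref{BKG0}), Khusnutdinova, Moore and Pelinovsky \cite{KMP} subtracted the oscillating mean value and proved error bounds in $H^1_{\rm per}$, including the first-order correction. Khusnutdinova and Tranter \cite{KT} then found a compact d'Alembert-type form of the solution, as an expansion in powers of $\se$. Their method has since been extended to coupled equations \cite{KT2} and applied to cnoidal waves with local defects \cite{NTK}.

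The period is fixed in \cite{KMP,KT,KT2,NTK}. The corrections contain antiderivatives, whose size grows with $L$, and the error bounds are not uniform in $L$. Localised waves are modelled there by taking $L$ large. These results do not cover data which neither decay nor have a period, for example a pulse on a cnoidal wave on the whole line, or two incommensurate wave trains.

In this paper we remove the restriction to a fixed period. We obtain one solution, valid to any order, for all these data, with constants depending only on the size of the data and the length of the slow time interval. We also determine when the formula of \cite{KT} remains valid. As in the main part of \cite{KT}, the initial velocity is the derivative of a bounded function.

We work with Fourier transforms of finite measures, a setting used for rotating viscous flows by Giga, Inui, Mahalov and Matsui \cite{GIMM}. The difficulty here is that the nonlinearity contains a derivative, while neither the energy method nor smoothing is available in this space. We use instead a quantitative form of the known absence of resonant triads. It gives a bounded normal form in the sense of Shatah \cite{S}, and exponentiating the normal form removes the loss of a derivative. The latter idea is borrowed from the gauge transformation for the Benjamin-Ono equation \cite{T,IT}. Retaining the exact dispersion in a uni-directional model goes back to Whitham \cite{W} (see \cite{LS} for its relation to the zero-mass constraint), and phase shifts caused by counter-propagating waves appear in \cite{WW,KT}. KdV-type equations with non-decaying data have been studied in other spaces in \cite{Ts,P,Z}; those works do not concern the long-wave limit of (\ref{BKG0}).

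Section \ref{sec2} contains the construction and ends with the two theorems. They are proved in Section \ref{sec3}. In Section \ref{sec4} we compare the result with \cite{KT} for periodic, localised and almost periodic data, and Section \ref{sec5} gives conclusions. Estimates of the symbols are collected in two appendices.

\section{Weakly-nonlinear d'Alembert-type solution}\label{sec2}

Let $l^4=\beta c^2/\gamma$, and take $x/l$, $ct/l$, $\alpha u/(c\sqrt{\beta\gamma})$ and $\e\sqrt{\beta\gamma}/c$ as the new $x$, $t$, $u$ and $\e$. All coefficients become equal to one, and the Cauchy problem is
\begin{equation}\label{BKG}
u_{tt}-u_{xx}=\e\big[\tfrac12(u^2)_{xx}+u_{ttxx}-u\big],\qquad u|_{t=0}=F(x),\quad u_t|_{t=0}=W_x(x).
\end{equation}
We assume $0<\e\le1/2$ and use the variables $\xi_\pm=x\pm t$, $\tau=\se\,t$, $T=\e t$. For periodic data, the form of the initial velocity is equivalent to the condition $V_0=0$ of \cite{KT}.

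\subsection{Initial data and the Ostrovsky equations}

Put $\jb k=1+|k|$ and $D=-i\partial_x$. For an integer $s\ge0$, let $B^s$ be the Banach algebra of functions
\[
u(x)=\int_{\mathbb R}e^{ikx}\,\hat u(\mathrm dk),\qquad \n u_s=\int_{\mathbb R}\jb k^s\dd|\hat u|<\infty,
\]
where $\hat u$ is a complex Borel measure. Then $\sup|u|\le\n u_0$. H\"older's inequality gives
\begin{equation}\label{interp}
\n u_1^2\le\n u_0\n u_2,\qquad \n u_a\n u_b\le\n u_1\n u_{a+b-1}\quad(a,b\ge1).
\end{equation}
The bilinear operator with Borel symbol $b(k_1,k_2)$ is
\[
(u,v)\mapsto\iint e^{i(k_1+k_2)x}\,b(k_1,k_2)\,\hat u(\mathrm dk_1)\,\hat v(\mathrm dk_2).
\]
If $|b|\le\jb{k_1}^{s_1}\jb{k_2}^{s_2}$, the $B^0$ norm of the result is at most $\n u_{s_1}\n v_{s_2}$. The same holds for any number of arguments, and no smoothness of the symbol is needed. The norm of a vector is the sum of the norms of its components.

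The mean value of $u$ is $\hat u(\{0\})$, and $u^\circ$ denotes $u$ minus its mean. A localised function has zero mean whatever its mass. If $F_0$ is the mean of $F$, the mean of the solution is
\[
m=F_0\cos\tau .
\]
As in \cite{KT}, let $f^\pm(\xi_\pm,T)$ solve the Ostrovsky equations
\begin{equation}\label{Ost}
\big(\mp2f^\pm_T+f^\pm f^\pm_{\xi_\pm}+f^\pm_{\xi_\pm\xi_\pm\xi_\pm}\big)_{\xi_\pm}=f^\pm,\qquad f^\pm|_{T=0}=\tfrac12(F^\circ\pm W^\circ).
\end{equation}
We understand them in the integral (Duhamel) form of
\[
f_T=\pm i\big[\sigma_0(D)f+q_0(D)(f^2)\big],\qquad \sigma_0=\tfrac12(k^{-1}-k^3),\quad q_0=\tfrac14k .
\]
The group $e^{iT\sigma_0(D)}$ is isometric and strongly continuous on the zero-mean functions in $B^s$, so no condition on the mass arises.

The exact linear frequency in (\ref{BKG}) is $\Omega$, and its Ostrovsky approximation is $\Omega_0$, where
\[
\Omega=\Lambda P,\qquad \Lambda=\sqrt{k^2+\e},\qquad P=(1+\e k^2)^{-1/2},\qquad \Omega_0=k+\e\sigma_0 .
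\]
The phases $\Omega t$ and $|\Omega_0|t$ separate for $|k|\lesssim\e^{1/3}$. We therefore introduce the linear long-wave field $M$ and the spectral weight $\rho$ of these waves:
\begin{gather}
\hat M=(\cos\Omega t-\cos\Omega_0t)\,\widehat{F^\circ}+i\Big(\frac k\Omega\sin\Omega t-\sin\Omega_0t\Big)\widehat{W^\circ},\label{M}\\
\rho=\int p_\e\dd\mu,\qquad p_\e(k)=\min(1,\e|k|^{-3}),\qquad \mu=|\widehat{F^\circ}|+|\widehat{W^\circ}|.\label{rho}
\end{gather}

\subsection{Uni-directional waves and corrections}

With the convention $\sgn0=1$, define
\[
\omega=\frac{\sgn k}{\e}\,\Omega,\qquad \sigma=\omega-\frac k\e,\qquad q=\sgn k\,\frac{k^2P}{4\Lambda},\qquad r=|k|P .
\]
Let $u_j=\frac12\big(u+j\,(i\e\omega(D))^{-1}u_t\big)$ for $j=\pm$, so that $u=u_++u_-$. Then (\ref{BKG}) is equivalent to the following system for $\bs u=(u_+,u_-)$:
\begin{equation}\label{sys}
X\bs u=Q(\bs u,\bs u),\qquad u_j|_{T=0}=\tfrac12\big(F+j|D|\,\Omega(D)^{-1}W\big),
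\end{equation}
where
\[
(X\bs u)_j=X_ju_j=\big(\partial_T-ij\omega(D)\big)u_j,\qquad Q(\bs u,\bs v)_j=ij\,q(D)\big[(u_++u_-)(v_++v_-)\big].
\]
Keeping only the self-interaction of each wave gives two independent full-dispersion Ostrovsky equations,
\begin{equation}\label{eta}
X_j\eta^j=ij\,q(D)\big[(\eta^j)^2\big],\qquad \eta^j|_{T=0}=u_j^\circ|_{T=0}.
\end{equation}
Let $\bs\eta$ have components $\frac12F_0e^{ij\tau}+\eta^j$, whose sum is $m+\eta^++\eta^-$. Then $X\bs\eta=Q_0(\bs\eta,\bs\eta)$, where $Q_0(\bs u,\bs v)_j=ijq(D)(u_j^\circ v_j^\circ)$.

The operator $Q$ is made of triads, in which the modes $(k_1,j_1)$ and $(k_2,j_2)$ force the mode $(k,j)$ with $k=k_1+k_2$. We call a triad \emph{co-propagating} if $j=j_1=j_2$ and $k_1k_2\ne0$. These are the triads retained in $Q_0$. Put
\[
\Phi=j_1\omega(k_1)+j_2\omega(k_2)-j\omega(k),\qquad b=jq(k)/\Phi,
\]
and let $\kappa_1\le\kappa_2\le\kappa_3$ be the numbers $|k_1|,|k_2|,|k|$ in increasing order. The following lemma is proved in Appendix \ref{appA}.

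\begin{lemma}\label{L1}
There are absolute constants $c,C>0$ such that the following hold.
\begin{enumerate}
\item[(i)] For every triad, $|\Phi|\ge c\,[r(\kappa_3)+r(\kappa_1)r(\kappa_3)^2]$. Hence $|b|\le C$.
\item[(ii)] If the triad is not co-propagating, then $|\Phi|\ge\Omega(\kappa_1)/\e$. Hence $|b|\le\se\,|k|/4$.
\item[(iii)] If $j_2=-j$ and $|k_1|<|k_2|$, then $|\Phi|\ge\Omega(k)/\e$. Hence $|b|\le\e/4$.
\end{enumerate}
\end{lemma}

Let $B$ be the symmetric bilinear operator with symbol $b$ on the triads which are not co-propagating, and symbol zero on the others. Then
\begin{gather}
XB(\bs u,\bs v)=(Q-Q_0)(\bs u,\bs v)+B(X\bs u,\bs v)+B(\bs u,X\bs v),\label{hom}\\
\n{B(\bs u,\bs v)}_N\le C_N\se\,\n{\bs u}_{N+1}\n{\bs v}_{N+1}.\label{Bbd}
\end{gather}
We define successive approximations by
\begin{equation}\label{Un}
\bs U_1=\bs\eta+B(\bs\eta,\bs\eta),\qquad \bs U_{n+1}=\bs U_n+\bs\phi_n+2B(\bs\eta,\bs\phi_n).
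\end{equation}
Here $\bs R_n=X\bs U_n-Q(\bs U_n,\bs U_n)$ is the residual, and $\bs\phi_n$ solves the two independent linearised equations
\begin{equation}\label{phin}
X\bs\phi_n=2Q_0(\bs\eta,\bs\phi_n)-\bs R_n,\qquad \bs\phi_n|_{T=0}=(\bs u-\bs U_n)|_{T=0}.
\end{equation}
The first correction can be written more explicitly. It involves the phase shifts
\begin{equation}\label{theta}
\vartheta^\pm=\pm\frac{\se}2F_0\sin\tau+\frac{i\e}{2}\,\frac{\sgn D}{\Omega(D)+|D|}\,\eta^\mp
\end{equation}
and the solutions $G^\pm$ of the homogeneous problems
\begin{equation}\label{G}
X_jG^j=2ij\,q(D)(\eta^jG^j),\qquad G^j|_{T=0}=-(\vartheta^j\eta^j_x)^\circ|_{T=0}.
\end{equation}
The first term of (\ref{theta}) is the shift found in \cite{KT}. For a fixed period the second term is close to $-\frac\e4\partial_x^{-1}\eta^\mp$, which enters \cite{KT} at order $\e$. Unlike the antiderivative, it stays $O(\se)$ however long the waves are.

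\subsection{Summary of the results}

\begin{theorem}\label{T1}
There are absolute constants $c,C>0$ with the following properties. Let $\n F_1+\n W_2\le\delta$, and put $T_*=c\,\delta^{-2}e^{-C\delta}$.
\begin{enumerate}
\item[(a)] The problem (\ref{BKG}) has a unique solution for $0\le t\le T_*/\e$, and $\n u_1\le C\delta e^{C\delta}$.
\item[(b)] If also $F\in B^2$, each problem (\ref{Ost}) has a unique zero-mean solution on $[0,T_*]$ which is continuous in $B^1$ and bounded in $B^2$. The $B^2$ bound depends only on $\delta$ and $\n F_2$. On any bounded interval where such a solution exists, its $B^s$ norm is bounded in terms of its initial $B^s$ norm, its $B^2$ bound, $s$ and the length of the interval.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Let $n\ge1$, $s=\max(6,2n+2)$ and $\n F_s+\n W_s\le R$. Suppose that the solutions of (\ref{Ost}) exist on $[0,T_0]$ with $\n{f^\pm}_2\le R$. There are $\e_0,C>0$, depending only on $n$, $R$ and $T_0$, such that for $\e\le\e_0$ the solutions of (\ref{BKG}) and (\ref{eta}) exist for $0\le t\le T_0/\e$ and satisfy
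\begin{align}
\n{u-m-M-f^+-f^-}_0&\le C\big(\se+\e^{1/3}\rho^{2/3}\big),\label{E1}\\
\Big\lVert u-m-\sum_{j=\pm}\big(\eta^j+\vartheta^j\eta^j_x+G^j\big)\Big\rVert_0&\le C\e,\label{E2}\\
\n{\bs u-\bs U_n}_0&\le C\e^{n/2}.\label{E3}
\end{align}
The terms $\vartheta^j\eta_x^j$ and $G^j$ are $O(\se)$ in $B^0$.
\end{theorem}

Since $\rho\le R$, the error in (\ref{E1}) is always $O(\e^{1/3})$. By Theorem \ref{T1}, after enlarging $R$ the hypothesis on $f^\pm$ always holds with some $T_0>0$ depending only on the size of the data. If $f^\pm$ exist globally, any $T_0$ is allowed. The data may depend on $\e$.

\section{Validity of the solution}\label{sec3}

We treat together three systems of the form $X\bs u=Q(\bs u,\bs u)$.
\begin{enumerate}
\item[(S1)] The system (\ref{sys}).
\item[(S2)] One of the equations (\ref{eta}), on zero-mean functions.
\item[(S3)] One of the equations (\ref{Ost}), on zero-mean functions, with $q_0$ replaced by the truncation $q^N=\frac14\max(-N,\min(N,k))$.
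\end{enumerate}
In (S3) we put $\omega=\sigma_0$, $q=q^N$, $P=1$ and $r=|k|$, and we set $b=0$ when $k_1k_2k=0$. Lemma \ref{L1}(i) remains true, on letting $\e\to0$ for co-propagating triads.

In each case $q$ is bounded, so Picard iteration gives a unique local solution in $B^s$, which continues as long as its norm is bounded. The constants below do not depend on $\e$ or $N$. In (S3), time derivatives are taken after conjugation with $e^{\pm iT\sigma_0(D)}$. The operators used below are then strongly differentiable, because differentiating $e^{i\Phi T}b$ produces the bounded factor $q$.

\subsection{The linearised equation}

\begin{lemma}\label{L2}
For any of the three systems, let $X\bs v=2Q(\bs a,\bs v)+\bs h$ on $[0,T]$, where
\[
\n{\bs a}_0\le\delta,\qquad \n{\bs a}_0\n{\bs a}_1+\n{X\bs a}_0\le\Gamma .
\]
Then, with an absolute constant $C_1$,
\[
\n{\bs v(T)}_0\le\exp\big(C_1\delta+C_1e^{C_1\delta}\,\Gamma T\big)\Big(\n{\bs v(0)}_0+\int_0^T\n{\bs h}_0\dd T'\Big).
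\]
\end{lemma}

\begin{proof}
Let $A\bs v=2Q(\bs a,\bs v)$. Let $K[\bs a]\bs v$ be the bilinear operator with symbol $2b$ on all triads, where $(k_1,j_1)$ is the mode of $\bs a$. By the definition of $\Phi$,
\begin{equation}\label{XK}
[X,K[\bs a]]=A+K[X\bs a].
\end{equation}
Split $A=A_d+A_o$ and $K=K_d+K_o$ according as $j_2=j$ or $j_2=-j$. The identity (\ref{XK}) holds for each part. Operator norms are taken in $B^0$. By Lemma \ref{L1}(i), both parts of $K[\bs a]$ have norm at most $C\delta$, and both parts of $K[X\bs a]$ have norm at most $C\Gamma$. We claim that
\begin{equation}\label{comm}
\n{[A_d,K_o]}+\n{[A_o,K_o]}+\n{[A_d,K_d]}\le C\Gamma .
\end{equation}

The off-diagonal parts occur only in (S1). Their symbol satisfies $|b|\le C\se\jb{k_1}$, by Lemma \ref{L1}(iii) if $|k_1|<|k_2|$ and by Lemma \ref{L1}(ii) otherwise. So $\n{K_o}\le C\se\n{\bs a}_1$. Since $|q|\le\e^{-1/2}$, we have $\n{A_d}+\n{A_o}\le C\e^{-1/2}\n{\bs a}_0$. This bounds the first two commutators.

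For the third, let $\ell$ be the wave number of $v_j$. Let $k_1$ and $k_3$ be the wave numbers of $\bs a$ in $K_d$ and in $A_d$, and let $k=\ell+k_1+k_3$. The symbol of $[A_d,K_d]$ is
\begin{equation}\label{sym}
4i\,q(k)\Big[\frac{q(\ell+k_1)}{\Phi(\ell)}-\frac{q(\ell+k_3)}{\Phi(\ell+k_3)}\Big],\qquad \Phi(\ell)=j_1\omega(k_1)+j\omega(\ell)-j\omega(\ell+k_1).
\end{equation}
It suffices to bound it by $C\bar k$, where $\bar k=1+|k_1|+|k_3|$. If $|\ell|\le4\bar k$, each of the two terms is a product of a symbol $b$ and a factor $q$ of size at most $C\bar k$.

Let $|\ell|>4\bar k$, and let $\ell'$ lie between $\ell$ and $\ell+k_3$. The numbers $\ell'$, $\ell'+k_1$ and $k$ have the sign of $\ell$, and their moduli lie between $\frac34|\ell|$ and $\frac54|\ell|$. Lemma \ref{L1}(i) gives
\[
|\Phi(\ell')|\ge c\,r(\ell),\qquad |\Phi(\ell')|\ge c\,r(k_1)r(\ell)^2 .
\]
We have $|\omega''|\le4rP$ for $|k|\ge1$, by (\ref{A4}) or directly for $\sigma_0$. Hence
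\[
|\Phi'(\ell')|\le C|k_1|P(\ell)r(\ell)\le Cr(k_1)r(\ell),
\]
and so $|(1/\Phi)'(\ell')|\le Cr(\ell)^{-2}$. Since $|q|\le r$ and $q$ is Lipschitz, (\ref{sym}) is at most
\[
Cr(\ell)\Big[\frac{|k_1-k_3|}{r(\ell)}+r(\ell)\frac{|k_3|}{r(\ell)^2}\Big]\le C\bar k .
\]
This proves (\ref{comm}).

Now suppose that $X\bs v=(A'+A''+E)\bs v+\bs h$ and $[X,K]=A''+E'$. The formula for the derivative of an exponential shows that $\bs w=e^{-K}\bs v$ satisfies
\[
X\bs w=\Big[e^{-K}(A'+A''+E)e^K-\int_0^1e^{-\theta K}(A''+E')e^{\theta K}\dd\theta\Big]\bs w+e^{-K}\bs h .
\]
For any operator $H$ we have $\frac{\mathrm d}{\mathrm d\theta}(e^{-\theta K}He^{\theta K})=e^{-\theta K}[H,K]e^{\theta K}$. The bracket therefore differs from $A'$ by an operator of norm at most
\[
e^{2\n K}\big(\n E+\n{E'}+\n{[A',K]}+2\n{[A'',K]}\big).
\]
Apply this first with $(K,A',A'')=(K_o,A_d,A_o)$, and then with $(K_d,0,A_d)$. The function $\bs w=e^{-K_d}e^{-K_o}\bs v$ solves
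\[
X\bs w=E\bs w+e^{-K_d}e^{-K_o}\bs h,\qquad \n E\le Ce^{C\delta}\Gamma .
\]
The free evolution is isometric, so Gronwall's inequality completes the proof.
\end{proof}

\subsection{Existence and stability}

\begin{proposition}\label{P1}
The following hold for each of the three systems.
\begin{enumerate}
\item[(a)] If $\n{\bs u(0)}_1\le\delta$, then $\bs u$ exists for $0\le T\le c\delta^{-2}e^{-C\delta}$, with $\n{\bs u}_1\le C\delta e^{C\delta}$.
\item[(b)] If $\n{\bs u}_1\le R$ on $[0,T_0]$, then $\n{\bs u}_s\le C(R,T_0,s)\n{\bs u(0)}_s$ on this interval.
\item[(c)] Let $\n{\bs U}_2\le R$ and $\n{X\bs U-Q(\bs U,\bs U)}_0\le\lambda$ on $[0,T_0]$. Let $\n{\bs u(0)}_2\le R$ and $\n{\bs u(0)-\bs U(0)}_0\le\lambda$. If $\lambda\le\lambda_0(R,T_0)$, then $\bs u$ exists on $[0,T_0]$, with $\n{\bs u}_1\le R+1$ and $\n{\bs u-\bs U}_0\le C(R,T_0)\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
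We use the bound $\n{Q(\bs u,\bs u)}_0\le C\n{\bs u}_0\n{\bs u}_1$ throughout.

(a) Put $\delta_1=2\delta e^{2C_1\delta}$, and consider an interval on which $\n{\bs u}_0\le2\delta$ and $\n{\bs u_x}_0\le\delta_1$. We have $X\bs u_x=2Q(\bs u,\bs u_x)$. Lemma \ref{L2}, with $\Gamma=C\delta\delta_1$, gives $\n{\bs u_x}_0\le\frac34\delta_1$ for the stated times, if $c$ is small and $C$ is large.

Next, $\n{\bs u}_0\le\delta+C\delta\delta_1T$. For small $\delta$ we use a better bound. Let $\mathcal N$ have symbol $b$ on all triads. Then
\begin{equation}\label{NF}
X\big(\bs u-\mathcal N(\bs u,\bs u)\big)=-2\mathcal N\big(\bs u,Q(\bs u,\bs u)\big),
\end{equation}
so $\n{\bs u}_0\le\delta+C\delta^2+C\delta^2\delta_1T$. Use the second bound when $\delta$ is below a small absolute constant, and the first otherwise. In both cases $\n{\bs u}_0\le\frac32\delta$ for the stated times. A continuity argument proves (a).

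(b) Gronwall's inequality bounds $\n{\bs u}_0$. The function $\partial_x^s\bs u$ satisfies the equation of Lemma \ref{L2} with $\bs a=\bs u$ and
\[
\bs h=\sum_{i=1}^{s-1}\binom si Q(\partial_x^i\bs u,\partial_x^{s-i}\bs u).
\]
By (\ref{interp}), $\n{\bs h}_0\le C\n{\bs u}_1\n{\bs u}_s$. A second use of Gronwall's inequality gives (b).

(c) As long as $\n{\bs u}_1\le R+2$, part (b) bounds $\n{\bs u}_2$. Lemma \ref{L2} applies to $\bs v=\bs u-\bs U$ with $\bs a=\frac12(\bs u+\bs U)$, and gives $\n{\bs v}_0\le C\lambda$. By (\ref{interp}), $\n{\bs v}_1\le C\sqrt\lambda\le1$. Thus $\n{\bs u}_1\le R+1$, and the estimate extends to $[0,T_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $|k|\le\jb k\Omega$, we have $\n{\bs u(0)}_1\le\delta$, and (a) follows from Proposition \ref{P1}(a).

For (b), let $f^N$ solve (S3). These functions are bounded in $B^2$ on $[0,T_*]$, uniformly in $N$. For $N'>N$, the function $f^{N'}$ satisfies the equation for $f^N$ with residual at most $CN^{-1}\n{f^{N'}}_2^2$. By Proposition \ref{P1}(c) and (\ref{interp}), $f^N$ is a Cauchy sequence in $C([0,T_*];B^1)$. Its limit solves (\ref{Ost}).

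Conversely, any solution $f$ which is bounded in $B^2$ satisfies (S3) with residual $O(1/N)$. Hence $f^N\to f$ on the whole interval of existence of $f$, which proves uniqueness. The $B^s$ bounds follow from Proposition \ref{P1}(b), since the $B^s$ norm is lower semicontinuous under convergence in $B^0$.
\end{proof}

\subsection{Comparison with the Ostrovsky equations}\label{sec33}

From now on we assume the hypotheses of Theorem \ref{T2}. Constants depend only on $n$, $R$ and $T_0$, and $O(\cdot)$ refers to $B^0$ unless another space is named.

By reflection it is enough to consider $j=+$. We work in the frame $\xi_+$, where $X=\partial_T-i\sigma(D)$, and omit the index. By Theorem \ref{T1}, $f$ is bounded in $B^6$. Put
\[
\ell_\e=e^{iT\sigma(D)}\eta(0),\qquad \ell_0=e^{iT\sigma_0(D)}f(0),\qquad d=\ell_\e-\ell_0,\qquad \lambda=\se+\e^{1/3}\rho^{2/3}.
\]
We show that $\eta$ exists on $[0,T_0]$ and that
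\begin{equation}\label{etaf}
\eta=f+d+O(\lambda).
\end{equation}

First, $\big||k|/\Omega-1\big|\le\min(1,\e k^{-2})+\e k^2$. Together with (\ref{A5}), this gives the inequality of measures
\begin{equation}\label{dbd}
|\hat d|\le C\big(p_\e+\e\jb k^5\big)\mu .
\end{equation}
Since $|k|p_\e\le\e^{1/3}p_\e^{2/3}$, H\"older's inequality yields $\n{d_x}_0\le C\lambda$.

Second, the nonlinear part $\tilde f=f-\ell_0$ is small at low wave numbers. Letting $\e\to0$ in (\ref{A6}) gives $|\Phi|\ge3/(8\kappa_1)\ge3/(8|k|)$ for the Ostrovsky equation, so its symbol $b$ satisfies $|b|\le k^2$. Integrating the identity (\ref{NF}) for this equation, we obtain $\n{|D|^{-2}\tilde f}_0\le C$. In (\ref{A5}) we have $k^2\Delta\le\se$, and therefore $(\sigma-\sigma_0)(D)\tilde f=O(\se)$.

As $f+d=\tilde f+\ell_\e$, the residual of $f+d$ in (\ref{eta}) equals
\[
i(\sigma_0-\sigma)(D)\tilde f+i(q_0-q)(D)(f^2)-iq(D)(d^2)-2iq(D)(df).
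\]
The first two terms are $O(\se)$, by the above and (\ref{A2}). The third is at most $C\n d_0\n{d_x}_0\le C\lambda$. In the fourth, let $k_1$ be the wave number of $d$ and $k_2$ that of $f$. Outside the set
\[
\Sigma=\{|k_1|\le\min(\tfrac12,|k_2|)\}
\]
we have $|q(k)|\le C|k_1|\jb{k_2}$, so this part is also $O(\lambda)$.

To remove the remaining part, define $\chi$ by
\[
\hat\chi=1_{\{0<|k|\le1/2\}}\Big(\frac{\hat\ell_\e}{i\sigma}-\frac{\hat\ell_0}{i\sigma_0}\Big),\qquad\text{so that}\quad \hat\chi_T=1_{\{|k|\le1/2\}}\,\hat d .
\]
For $0<|k|\le\frac12$, the bounds (\ref{A3}) and (\ref{A5}) give $|1/\sigma_0|\le C|k|$ and $|1/\sigma-1/\sigma_0|\le C\se$. Hence $\n\chi_0\le C(\n{d_x}_0+\se)\le C\lambda$.

Let $\zeta$ be the bilinear expression in $(\chi,f)$ with symbol $2iq(k)1_\Sigma$. Then $\n\zeta_2\le C\lambda$. In $X\zeta$, the term containing $\chi_T$ is exactly the part of $2iq(D)(df)$ coming from $\Sigma$. The other terms are $O(\lambda)$, because on $\Sigma$ we have $|k|\le2|k_2|$ and hence, by (\ref{A3}),
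\[
|q(k)\sigma_0(k_2)|+|q(k)\sigma(k)|\le C\jb{k_2}^4 .
\]
Thus $f+d+\zeta$ is bounded in $B^2$, and its residual and initial error are $O(\lambda)$. Since $\lambda\le C\e^{1/3}$, Proposition \ref{P1}(c) proves (\ref{etaf}). By Proposition \ref{P1}(b), $\eta^\pm$ are bounded in $B^S$, where $S=s-1$.

\subsection{Approximations of any order}

Let $\bs z=B(\bs\eta,\bs\eta)$. By (\ref{hom}),
\begin{equation}\label{R1}
\bs R_1=2B\big(\bs\eta,Q_0(\bs\eta,\bs\eta)\big)-2Q(\bs\eta,\bs z)-Q(\bs z,\bs z).
\end{equation}
We prove by induction, for $1\le i\le n$, the following three statements:
\begin{itemize}
\item $\bs U_i-\bs\eta=O(\se)$ in $B^{S-2i+1}$;
\item $\bs R_i=O(\e^{i/2})$ in $B^{S-2i}$;
\item $(\bs u-\bs U_i)|_{T=0}=O(\e^{i/2})$ in $B^{S-2i}$.
\end{itemize}
For $i=1$ they follow from (\ref{Bbd}) and (\ref{R1}).

Assume them for some $i<n$. The forcing and the data in (\ref{phin}) have zero mean, because $Q$ and $B$ vanish at $k=0$. Apply Lemma \ref{L2} for (S2) to $\bs\phi_i$ and its $x$-derivatives, as in the proof of Proposition \ref{P1}(b). This gives $\bs\phi_i=O(\e^{i/2})$ in $B^{S-2i}$. By (\ref{phin}), $X\bs\phi_i=O(\e^{i/2})$ in $B^{S-2i-1}$.

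Put $\bs\zeta=2B(\bs\eta,\bs\phi_i)$, which is $O(\e^{(i+1)/2})$ in $B^{S-2i-1}$. The new initial error is $-\bs\zeta(0)$. By (\ref{hom}) and (\ref{phin}),
\begin{align*}
\bs R_{i+1}={}&2B\big(Q_0(\bs\eta,\bs\eta),\bs\phi_i\big)+2B(\bs\eta,X\bs\phi_i)-2Q(\bs U_i-\bs\eta,\bs\phi_i)\\
&-2Q(\bs U_i,\bs\zeta)-Q(\bs\phi_i+\bs\zeta,\bs\phi_i+\bs\zeta).
\end{align*}
Every term is $O(\e^{(i+1)/2})$ in $B^{S-2i-2}$, which completes the induction.

Since $S-2n+1\ge2$, Proposition \ref{P1}(c) proves the existence of $\bs u$ and the bound (\ref{E3}). The case $n=1$ gives $u=m+\eta^++\eta^-+O(\se)$. The sum of the two functions $d$ of Section \ref{sec33}, written in the original frame, is the field $M$. So (\ref{etaf}) yields (\ref{E1}).

\subsection{The phase shifts}

It remains to deduce (\ref{E2}) from (\ref{E3}) with $n=2$. Here $\bs\eta$ is bounded in $B^5$. Let $\Theta_j$ be the linear map from vectors to scalars which multiplies the mode $(k,j_1)$ by
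\begin{equation}\label{thsym}
\theta_j(k,j_1)=\frac{j}{2i\Phi_*},\qquad \Phi_*=j_1\omega(k)-\frac{jk}\e,
\end{equation}
if $j_1=-j$ or $k=0$, and by zero otherwise. Then $\Theta_j[\bs\eta]=\vartheta^j$, and $|\theta_j|\le\e/(2(\Omega+|k|))$. In particular,
\[
\vartheta^j=O(\se),\qquad \vartheta^j_x=O(\e),\qquad \Theta_j[Q_0(\bs\eta,\bs\eta)]=O(\e)\qquad\text{in }B^5 .
\]
Lemma \ref{L2} then gives $G^j=O(\se)$. In Appendix \ref{appB} we prove that
\begin{equation}\label{Bexp}
\n{2B(\bs u,\bs v)_j-\Theta_j[\bs u]\,\partial_xv_j-\Theta_j[\bs v]\,\partial_xu_j}_N\le C_N\,\e\,\n{\bs u}_{N+4}\n{\bs v}_{N+4}.
\end{equation}
Hence $z_j=\vartheta^j\eta^j_x+O(\e)$ in $B^1$.

Fix $j$, and write $g=\eta^j$, $w=m+\eta^{-j}$, $\vartheta=\vartheta^j$ and $\tilde\vartheta=\vartheta^{-j}$. By (\ref{A2}), replacing $iq(D)$ by $\frac14\partial_x$ in (\ref{R1}) makes an error $O(\e)$. Using (\ref{Bexp}) and $\vartheta_x=O(\e)$, we obtain
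\begin{align}
R_{1,j}&=\tfrac j2\,\partial_x\big[\vartheta gg_x-(g+w)(\vartheta g_x+\tilde\vartheta w_x)\big]+O(\e)\notag\\
&=-\tfrac j2\,\partial_x\big[\vartheta wg_x+\tilde\vartheta(g+w)w_x\big]+O(\e).\label{R1j}
\end{align}

We show that this residual produces only an $O(\e)$ response. Let $Y=\partial_T-j\e^{-1}\partial_x$, so that $X_j=Y-ij\sigma(D)$. From (\ref{eta}), (\ref{thsym}) and (\ref{A3}) we have, in $B^1$,
\begin{gather*}
Y\vartheta=\tfrac j2w+O(\e),\qquad Y\tilde\vartheta=O(1),\qquad Yg_x=O(1),\\
\e Yg=O(\se),\qquad \e Yw=-2jw_x+O(\se).
\end{gather*}
Define
\[
y_j=\partial_x\psi,\qquad \psi=\tfrac12\vartheta^2g_x-\tfrac\e4\,\tilde\vartheta\,\big(gw+\tfrac12w^2\big).
\]
Then $\psi=O(\e)$ in $B^4$. By the product rule, $Y\psi=\frac j2[\vartheta wg_x+\tilde\vartheta(g+w)w_x]+O(\e)$ in $B^1$. Also $\sigma(D)\partial_x\psi=O(\e)$, by (\ref{A3}). Comparing with (\ref{R1j}), we find $X\bs y=-\bs R_1+O(\e)$.

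Let $\bs G=(G^+,G^-)$. The zero-mean function $\bs\phi_1-\bs y-\bs G$ now solves the linearised equations (\ref{phin}) with forcing and initial data of size $O(\e)$. By Lemma \ref{L2}, $\bs\phi_1=\bs G+O(\e)$. Finally $B(\bs\eta,\bs\phi_1)=O(\e)$, so
\[
\bs U_2=\bs\eta+\bs z+\bs G+O(\e).
\]
Adding the two components gives (\ref{E2}). Theorem \ref{T2} is proved.\qed

\section{Periodic, localised and almost periodic solutions}\label{sec4}

We now return to the leading-order formula of \cite{KT}, which omits $M$. Under the hypotheses of Theorem \ref{T2}, denote its error by
\[
\mathcal E=\sup_{0\le t\le T_0/\e}\n{u-m-f^+-f^-}_0 .
\]

\begin{proposition}\label{P2}
We have $\mathcal E\le C(\rho+\se)$. If $W=0$, then also $\mathcal E\ge c\rho-C\se$. The constants $c,C>0$ depend only on $R$ and $T_0$.
\end{proposition}

\begin{proof}
By Young's inequality, $\e^{1/3}\rho^{2/3}\le a\rho+C_a\e$ for every $a>0$. The upper bound follows from (\ref{E1}) and (\ref{dbd}).

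Let $W=0$ and $0<|k|\le k_*$, where $k_*$ is a small absolute constant. Then $|\Omega_0|=\Omega_0\sgn k$, and (\ref{A5}) gives $|\sigma-\sigma_0|\ge\Delta/2\ge p_\e/32$. We have
\[
|\cos\Omega t-\cos\Omega_0t|=2\,|\sin\nu_1T|\,|\sin\nu_2T|,\qquad \nu_1=\frac{\Omega+|\Omega_0|}{2\e}\ge\frac12,\quad \nu_2=\frac{|\sigma-\sigma_0|}2 .
\]
For any $\nu>0$, the inequality $|\sin\nu T|\ge c(T_0)\min(1,\nu)$ holds on at least three quarters of $[0,T_0]$. Hence
\begin{equation}\label{low}
\frac1{T_0}\int_0^{T_0}|\cos\Omega t-\cos\Omega_0t|\dd T\ge c\,p_\e(k),\qquad 0<|k|\le k_* .
\end{equation}
The wave numbers $|k|>k_*$ contribute $O(\e)$ to $\rho$. Integrating (\ref{low}) against $\mu$ gives $\sup_t\n M_0\ge c\rho-C\e$, and (\ref{E1}) completes the proof.
\end{proof}

For fixed data, $\rho\to0$ as $\e\to0$ by dominated convergence. So the leading-order formula converges for each fixed pair $F,W\in B^6$. The examples below show how the rate depends on the data.

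\subsection{Example 1: periodic data}

Let the data have period $2L$ with $L\ge1$, so that all non-zero wave numbers satisfy $|k|\ge\pi/L$. Then, with $C$ independent of $L$,
\begin{equation}\label{per}
\Big\lVert u-F_0\cos\tau-f^+-f^--\frac{\se}2F_0\sin\tau\,\big(f^+_{\xi_+}-f^-_{\xi_-}\big)\Big\rVert_0\le C\e L^3 .
\end{equation}
This is the solution of \cite{KT} up to and including the terms of order $\se$.

To prove (\ref{per}) we may assume that $\e L^3$ is small, since all terms are bounded. By (\ref{A2}) and (\ref{A5}), $f^\pm$ satisfy (\ref{eta}) with residual and initial error $O(\e L^3)$. Proposition \ref{P1}(c) gives $\eta^\pm-f^\pm=O(\e L^3)$, and then (\ref{interp}) gives $\se\,\partial_x(\eta^\pm-f^\pm)=O(\e L^3)$. The second term of (\ref{theta}) is $O(\e L)$, and by Lemma \ref{L2} so are $G^\pm$. Now (\ref{per}) follows from (\ref{E2}).

The scale $L\sim\e^{-1/3}$ is sharp. Take $W=0$ and $F=\cos(\pi x/L)+F_1$, where $F_1$ is $2L$-periodic and has no first harmonic. The supremum of a periodic function dominates each of its Fourier coefficients. For $L\ge\pi/k_*$, (\ref{low}) and (\ref{E1}) therefore give
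\[
\sup_{x,\ 0\le t\le T_0/\e}|u-m-f^+-f^-|\ge c\min(1,\e L^3)-C\e^{1/3}.
\]
The $O(\se)$ correction cannot compensate for this. Thus the error of the solution in (\ref{per}) tends to zero, uniformly over $2L$-periodic data satisfying the hypotheses of Theorem \ref{T2}, if and only if $\e L^3\to0$. The failure is caused by the linear phase of the longest waves, and (\ref{E1}) shows that $M$ corrects it.

\subsection{Example 2: localised waves with non-zero mass}

Let $F$ and $W$ each be the sum of a Schwartz function and a smooth function of fixed period. This includes a pulse on a pedestal and a localised perturbation of a cnoidal wave, posed on the whole line. Near $k=0$ the measure $\mu$ has a bounded density, so $\rho\le C\e^{1/3}$. Since $\e^{1/3}\rho^{2/3}\le C\e^{5/9}$, we obtain
\[
u=m+M+f^++f^-+O(\se),\qquad \mathcal E\le C\e^{1/3}.
\]
If $W=0$ and the localised part of $F$ has non-zero mass, then $\rho\ge c\e^{1/3}$. In that case $\mathcal E$ is exactly of order $\e^{1/3}$. This lower bound refers to the $B^0$ norm, and we do not claim it for the supremum norm.

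Now take a fixed Schwartz pulse repeated with period $2L$ on a constant pedestal, which corresponds to the pulse examples of \cite{KT}. Its $B^s$ norms are bounded uniformly in $L\ge1$, and
\[
\rho\le\frac CL\sum_{i\ge1}\min\Big(1,\frac{\e L^3}{i^3}\Big)\le C\min(\e L^2,\e^{1/3}).
\]
For these data the leading-order formula therefore holds with error $O(\e^{1/3})$ for all $L$, on a slow time interval independent of $L$. This justifies the use of a large interval as a model of the infinite line.

\subsection{Example 3: almost periodic data and slowly varying pedestals}

Let $W=0$ and $F=\sum_iA_i\cos(k_ix+\varphi_i)$, with distinct $k_i>0$ and $\sum_i\jb{k_i}^s|A_i|\le R$. Theorem \ref{T2} applies with no arithmetic condition on the $k_i$, which may accumulate at zero. Here
\[
\rho\ge\sum_{k_i\le\e^{1/3}}|A_i|,
\]
so $\mathcal E$ can tend to zero arbitrarily slowly. The rates in (\ref{E1})--(\ref{E3}) are unaffected.

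Similarly, let $F=F_1(x)+\Pi(\se\,x)$, with $F_1,\Pi\in B^s$ fixed and $\Pi$ not constant, and let $W=0$. Then $\rho$ stays bounded away from zero, and the formula without $M$ does not converge in $B^0$. Theorem \ref{T2} still applies, because the norm of $F$ is bounded uniformly in $\e$.

\section{Conclusions}\label{sec5}

We have extended the d'Alembert-type solution of the BKG equation from data of a fixed period to all sufficiently smooth Fourier transforms of finite measures. The extended solution is justified to every order, with constants which do not depend on the location of the spectrum near the origin. The accuracy of the original formula is governed by the single quantity $\rho$, and for periodic data its range of uniform validity is $L\ll\e^{-1/3}$.

The term $-\gamma u$, which causes the zero-mass contradiction, is also what makes these bounds possible. It keeps all frequencies above $\se$ and all triads away from resonance. Without it, the symbol $b$ would be unbounded for the interaction of a short wave with a very long one.

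Several cases are not covered. An initial velocity with non-zero mean produces a mean value of size $\e^{-1/2}$; this case is treated formally in \cite{KT,NTK} and lies outside our assumptions. Step-like data do not belong to $B^0$. We have also not proved that solutions of the Ostrovsky equation in $B^2$ are global, so for general large data $T_0$ is limited by their lifespan. Finally, beyond (\ref{E2}) the corrections are defined by the linear problems (\ref{phin}), whose forcing involves both waves, and are not given in closed form.

\appendix

\section{Dispersion relation and triads}\label{appA}

For $k>0$ we have $\Omega'=(1-\e^2)kP^3/\Lambda$, so $\Omega$ increases with $|k|$. The definitions give
\begin{equation}\label{A1}
\Omega\ge\se,\qquad |k|\le\Lambda\le\jb k\Omega,\qquad 4|q|\le r\le\min(|k|,\e^{-1/2},\Omega),\qquad |q'|\le\tfrac12 .
\end{equation}
From $1-|k|/\Lambda\le\e/\Lambda^2$ and $1-P\le\min(\se|k|,\e k^2)$ we get
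\begin{equation}\label{A2}
|4q-k|\le C\min\big(\se\jb k^2,\ \e(|k|^{-1}+|k|^3)\big).
\end{equation}
Next, $\sigma=\sgn k\,(1-k^4)P^2/(\Omega+|k|)$, and $\sigma'=(\Omega'(|k|)-1)/\e$ for $k\ne0$. Hence
\begin{equation}\label{A3}
\begin{gathered}
|\sigma|\le\e^{-1/2}+|k|^3,\qquad |k\sigma|\le1+k^4,\qquad |\sigma'|\le C(\Lambda^{-2}+k^2),\\
|\sigma|\ge c/\Lambda\quad\text{for }|k|\le\tfrac12 .
\end{gathered}
\end{equation}
For $k>0$ we have $\Omega''/\Omega'=\e/(k\Lambda^2)-3\e kP^2$, so
\begin{equation}\label{A4}
|\omega''|\le4|k|P^3\le4rP\qquad\text{for }|k|\ge1 .
\end{equation}
Finally, $P=1-\frac12\e k^2+O(\e^2k^4)$ and $\Lambda-|k|=\e/(\Lambda+|k|)$. These give, for $k\neq0$,
\begin{equation}\label{A5}
\sigma-\sigma_0=-\Delta\sgn k+O(\e\jb k^5),\qquad \Delta=\frac{\e}{2|k|(|k|+\Lambda)^2}\le\frac{\e}{8|k|^3}.
\end{equation}
For $|k|\le1$ we also have $\Delta\ge\e/(8|k|\Lambda^2)\ge\max\big(p_\e/16,\ \e/(12|k|)\big)$.

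\begin{proof}[Proof of Lemma \ref{L1}]
We have $\kappa_3=\kappa_1+\kappa_2$ and $\e\Phi=\pm\Omega(\kappa_1)\pm\Omega(\kappa_2)\pm\Omega(\kappa_3)$. Put
\[
H=\Omega(\kappa_1)+\Omega(\kappa_2)-\Omega(\kappa_3)\le\Omega(\kappa_1).
\]
Suppose that $\kappa_1>0$. If $j=j_1=j_2$, the signs are those of the identity $k_1+k_2-k=0$, so $\e\Phi=\pm H$. Otherwise one or two of these signs are reversed, and monotonicity of $\Omega$ gives $\e|\Phi|\ge\Omega(\kappa_1)$. If $\kappa_1=0$, then $\e\Phi$ equals $\pm\se$ or $\pm\se\pm2\Omega(\kappa_3)$, so again $\e|\Phi|\ge\se=\Omega(\kappa_1)$. This proves (ii), and shows that $\e|\Phi|\ge H$ for all triads.

In (iii), $k$ and $k_2$ have the same sign, so $\e|\Phi|\ge\Omega(k)+\Omega(k_2)-\Omega(k_1)\ge\Omega(k)$.

To prove (i), let $\kappa_1>0$ and write the phase speed as $\Omega/k=ZP$, where $Z=\Lambda/k\ge1$. Both $Z$ and $P$ decrease. Hence
\begin{align*}
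H&\ge\kappa_1\big[(ZP)(\kappa_1)-(ZP)(\kappa_3)\big]\\
&\ge\kappa_1P(\kappa_1)\big[Z(\kappa_1)-Z(\kappa_3)\big]+\kappa_1\big[P(\kappa_1)-P(\kappa_3)\big].
\end{align*}
Use $\kappa_3\ge2\kappa_1$ and the inequality $x-y\ge(x^2-y^2)/(2x)$ in both brackets. This gives
\begin{equation}\label{A6}
|\Phi|\ge\frac H\e\ge\frac38\Big[\frac{P(\kappa_1)}{\Lambda(\kappa_1)}+r(\kappa_1)r(\kappa_3)^2\Big],
\end{equation}
which extends to $\kappa_1=0$ by continuity of $H$. It remains to bound the last bracket below by $c\,r(\kappa_3)$.
\begin{itemize}
\item If $\kappa_1\le\se$, its first term is at least $c\,\e^{-1/2}\ge c\,r(\kappa_3)$.
\item If $\se\le\kappa_1\le1$, the product of its two terms is at least $c\,r(\kappa_3)^2$, and the arithmetic-geometric mean inequality applies.
\item If $\kappa_1\ge1$, then $r(\kappa_1)r(\kappa_3)\ge\frac12$, so the second term suffices.
\end{itemize}
The stated bounds on $b$ follow from (\ref{A1}).
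\end{proof}

\section{The symbol of the phase shift}\label{appB}

We prove (\ref{Bexp}). Let $\tilde b$ be the symbol of $B$. The operator on the left of (\ref{Bexp}) has symbol
\[
2\tilde b-ik_2\,\theta_j(k_1,j_1)\,1_{\{j_2=j\}}-ik_1\,\theta_j(k_2,j_2)\,1_{\{j_1=j\}} .
\]
By symmetry we may assume $|k_1|\le|k_2|$, and it suffices to bound the symbol by $C\e\jb{k_2}^4$. The third term is $O(\e)$, since $|k_2\theta_j(k_2,j_2)|\le\e/2$.

Suppose that $|k_2|\le4\Lambda(k_1)$. By (\ref{A1}), the second term is at most $C\e\Lambda(k_1)/\Omega(k_1)\le C\e\jb{k_1}$. By Lemma \ref{L1}(ii), $|\tilde b|\le\e|q(k)|/\Omega(\kappa_1)$. This is at most $\e/4$ if $\kappa_1=|k|$, and at most $C\e\jb{k_1}$ if $\kappa_1=|k_1|$.

Suppose that $|k_2|>4\Lambda(k_1)$. Then $\kappa_1=|k_1|$, and $k$ and $k_2$ have the same sign and comparable moduli. If $j_2=-j$, the second term is absent and Lemma \ref{L1}(iii) bounds the first. If the triad is co-propagating, both terms vanish.

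In the remaining case $j_2=j$, and either $j_1=-j$ or $k_1=0$. With $\Phi_*$ evaluated at $(k_1,j_1)$, we have $\Phi=\Phi_*-j[\sigma(k)-\sigma(k_2)]$. Both $|\Phi|$ and $|\Phi_*|$ are at least $\Omega(k_1)/\e$, and
\[
2\tilde b-ik_2\theta_j=\frac j2\Big[\frac{4q(k)-k_2}{\Phi}+\frac{k_2(\Phi_*-\Phi)}{\Phi\Phi_*}\Big].
\]
By (\ref{A2}), the first fraction is at most $C\e(|k_1|+\se\jb k^2)/\Omega(k_1)\le C\e\jb{k_2}^2$. By (\ref{A1}) and (\ref{A3}), the second is at most
\[
\frac{C\e^2|k_1|}{\Omega(k_1)^2}\Big(\frac{|k_2|}{\Lambda(k_2)^2}+|k_2|^3\Big)\le C\e^{3/2}\jb{k_1}\big(\e^{-1/2}+|k_2|^3\big)\le C\e\jb{k_2}^4 .
\]
This proves (\ref{Bexp}).

\end{document}
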